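\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\M}{\mathscr{M}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Res}{\mathcal{R}}

\begin{document}

\title[A fractal Weyl law for surfaces with long funnels]
{A fractal Weyl law and the line $\Re(s)=\delta/2$ for hyperbolic surfaces with long funnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count resonances on an explicit family of convex co-compact hyperbolic surfaces, which
contains the symmetric three-funnel surfaces and meets every topological type. The dimension
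$\delta$ of the limit set is small in this family, and we reach heights $T=\exp(e^{c/\delta})$.
In that range we prove the fractal Weyl law: for each $\sigma<0$, the number of resonances with
$\Re(s)\geq\sigma$ and $0\leq \Im(s)\leq T$ is of exact order $T^{1+\delta}$. For
$-1<\sigma<0$ we find the leading term. We also find frequency windows, of length comparable to
their height, in which these resonances all lie near the line $\Re(s)=\delta/2$.
The limit $T\to\infty$ on a fixed surface is not reached.
\end{abstract}

\maketitle

\section{Introduction and results}

\noindent
On a hyperbolic surface of infinite area, resonances take over the role that eigenvalues have on a
compact one. There is a conjectural Weyl law for them, with a fractal exponent. Its upper half
has long been known, and this paper is about the lower half. Let $X=\Gamma\backslash\HH$ be a
non-elementary convex co-compact surface of infinite area. We write $\chi$ for its Euler
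characteristic and $\delta\in(0,1)$ for the Hausdorff dimension of the limit set of $\Gamma$.
The resolvent
$$(\Delta_X-s(1-s))^{-1}:C_0^\infty(X)\to C^\infty(X)$$
continues meromorphically to $\C$, and its poles are the \emph{resonances} (see \cite{Bor}). They
form a multiset $\Res_X\subset\{\Re(s)\leq\delta\}$. Set
$$N(\sigma,T):=\#\{s\in\Res_X\ :\ \Re(s)\geq\sigma,\ 0\leq\Im(s)\leq T\}.$$

\medskip\noindent
Zworski \cite{Zw} and Guillop\'e--Lin--Zworski \cite{GLZ} proved that
$N(\sigma,T)=O(T^{1+\delta})$. Two predictions have guided later work. The first is the
\emph{fractal Weyl law}, according to which this is the true order of growth when $\sigma$ is
negative enough \cite{GLZ,LSZ}. The second singles out the line $\Re(s)=\delta/2$, which
corresponds to half the classical escape rate. Resonances should accumulate near that line
\cite{LSZ}, and Jakobson and Naud \cite{JN2} conjecture that it is the edge of the high frequency
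spectrum.

Much is known to the right of this line. Naud \cite{Naud} showed that the exponent $1+\delta$ can
be lowered for every $\sigma>\delta/2$. Explicit exponents were obtained in
\cite{Dy,So1,Cu,So2}, and resonance free strips in \cite{BD,CD}. Lower bounds are far weaker.
Guillop\'e and Zworski \cite{GZ} showed that $N(\sigma,T)$ is not $O(T^{1-\varepsilon})$ in a wide
enough strip. Jakobson and Naud found infinitely many resonances with
$\Re(s)>\delta/2-\delta^2-\varepsilon$ \cite{JN2}, as well as local clusters in logarithmic regions
\cite{JN1}. None of these results approaches the exponent $1+\delta$.

\medskip\noindent
We shall obtain that exponent for the following surfaces. Given $b>0$, put $q=e^{-b}$ and let
$G_b\subset \mathrm{PSL}_2(\R)$ be generated by
$$S(x)=-\frac{1}{qx},\qquad R(x)=-\frac{1}{q(1+qx)}.$$
This is the modular group $\Z_2*\Z_3$ with its cusp opened into a funnel of length $b$. We denote by
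$\mathscr F_b$ the set of surfaces $\Gamma\backslash\HH$, where $\Gamma$ is a torsion free subgroup
of finite index in $G_b$. Such subgroups correspond to trivalent ribbon graphs, so every topological
type occurs. The family contains the surface with three funnels of equal length $2b$, which is the
standard example in numerical studies \cite{GLZ,Bor2,BW}. All surfaces in $\mathscr F_b$ have the same
$\delta$, and $\delta\sim(\log2)/b$ as $b\to\infty$.

\begin{thm}\label{main}
Let $\sigma<0$ and $0<\theta<\min(1,|\sigma|)$. There are constants $b_0$ and $C$ such that for all
$b\geq b_0$, all $X\in\mathscr F_b$ and all $T$ with
$$e^b\leq T\leq\exp\big(e^{\theta b}\big),$$
we have
\begin{equation}\label{weyl}
\frac14\,\frac{|\chi|}{\delta}\,T^{1+\delta}\leq N(\sigma,T)\leq C\,\frac{|\chi|}{\delta}\,T^{1+\delta}.
\end{equation}
Suppose in addition that $\sigma>-1$, and put $\nu=b^{-1}\log T-\sigma$. Then for every $\eta>0$ and
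$b\geq b_0(\sigma,\theta,\eta)$, in the same range of $T$,
\begin{equation}\label{stair}
(1-\eta)\,2^{\lfloor\nu-\eta\rfloor}\leq\frac{\pi N(\sigma,T)}{3|\chi|\,b\,T}\leq(1+\eta)\,2^{\lfloor\nu+\eta\rfloor}.
\end{equation}
\end{thm}

\noindent
Thus, when $\nu$ stays away from the integers and $b\to\infty$,
$$N(\sigma,T)\sim\frac{3\log 2}{\pi}\,2^{-\sigma-\{\nu\}}\,\frac{|\chi|}{\delta}\,T^{1+\delta},$$
where $\{\nu\}$ is the fractional part. The coefficient is periodic in $\log T$.

Our second result says where these resonances are. Define
$$\kappa_\pm(\varphi):=\sqrt{2\pm2|\cos(\varphi/2)|}.$$

\begin{thm}\label{local}
Let $b$ be large, $X\in\mathscr F_b$, and let $n$ be an integer with $1\leq n\leq e^{b/2}$. Put
$d=6|\chi|2^n$ and $\varphi(t)=2te^{-nb}$. Let $I\subset(0,\infty)$ be an interval on which
$\varphi\leq e^{b/4}$ and $|\sin(\varphi/2)|\geq e^{-b/8}$. Denote by $\Res(I)$ the resonances with
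$\Re(s)\geq-\frac12$ and $\Im(s)\in I$. Every $\sigma+it\in\Res(I)$ satisfies
\begin{equation}\label{band}
\log\kappa_-(\varphi(t))-O(e^{-b/8})\leq b\sigma\leq\log\kappa_+(\varphi(t))+O(e^{-b/8}).
\end{equation}
Moreover,
\begin{align}
\#\Res(I)&=\frac{db}{2\pi}|I|+O\big(d(e^{-b/8}|I|+b)\big),\label{count}\\
\sum_{s\in\Res(I)}\Re(s)&=\frac{d}{4\pi}\int_I\log\Big|2\sin\frac{\varphi(t)}2\Big|\,dt
+O\big(d(e^{-b/8}|I|+b)\big).\label{mean}
\end{align}
All implied constants are absolute.
\end{thm}

\noindent
By \eqref{count} and \eqref{mean}, the average real part at height $t$ is close to
$\frac1{2b}\log|2\sin(\varphi/2)|$. The maximum of this function is $\frac{\log2}{2b}\sim\frac\delta2$.
It is attained at $\varphi=\pi$, and there the band \eqref{band} shrinks to a line.

\begin{cor}\label{line}
Let $b$, $X$ and $n$ be as above, let $T=\frac\pi2e^{nb}$ and $e^{-b/8}\leq\eta\leq\frac12$. Every
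resonance with $\Re(s)\geq-\frac12$ and $|\Im(s)-T|\leq\eta T$ satisfies
$$\Big|\Re(s)-\frac\delta2\Big|\leq C\eta\delta .$$
The number of these resonances lies between $C^{-1}$ and $C$ times
$\eta\,|\chi|\,\delta^{-1}T^{1+\delta}$. Here $C$ is absolute.
\end{cor}

\noindent
So at these heights the full Weyl exponent is attained next to the line $\Re(s)=\delta/2$, which is
exactly where the improvement of \cite{Naud} stops. The heights range over $e^{b/2}$ scales, and
$T^\delta$ becomes as large as $2^{e^{b/2}}$.

These results fall short of the conjectures themselves, which concern $T\to\infty$ on a fixed
surface. We have no lower bound of order $T^{1+\delta}$ beyond the doubly exponential range, and we
explain at the end of \S\ref{sec6} where the proof stops. One consequence of \eqref{weyl} does concern
all heights. If a bound $N(\sigma,T)\leq C_XT^{1+\lambda\delta}$ with fixed $\sigma<0$ and $\lambda<1$
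were true on these surfaces, then $C_X$ would have to be doubly exponential in $1/\delta$.

Surfaces with long funnels have been studied before. Weich \cite{We} proved that the rescaled zeta
function of a three-funnel surface converges to a polynomial, which explains the lowest resonance
chains. Pollicott and Vytnova \cite{PV} followed these chains to heights exponential in $b$; their
matrix is essentially the case $n=1$ of ours. Li, Matheus, Pan and Tao \cite{LMPT} approximate the zeta
functions of general degenerating Schottky groups by means of non-Archimedean data. To our knowledge
these works stay below heights $e^{Mb}$ with $M$ fixed, so that $T^\delta$ remains bounded and the
exponent is not visible. The fractal Weyl law was proved by Nonnenmacher and Zworski \cite{NZ} for
Walsh quantized baker's maps, which are exactly solvable toy models.

\medskip\noindent
As in \cite{GLZ,Naud}, we count zeros of the Selberg zeta function, letting a transfer operator act on
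discs of size about $1/T$. Our use of Littlewood's lemma follows \cite{Naud}. What we need in addition
is a \emph{lower} bound for the determinant. At height $t\approx e^{nb}$ we reduce the transfer
operator to a matrix of size $d\approx T^\delta$. Its entries carry phases which we cannot control.
However, up to unitary factors the matrix is a direct sum of $2\times2$ blocks, as for the quantum
binary graphs of Tanner \cite{Ta}. The unknown phases go into the unitary factors, so they affect
neither the singular values nor the modulus of the determinant. At $\varphi=\pi$ the blocks are
Hadamard matrices, and their singular value $\sqrt2$ produces the line $\Re(s)=\delta/2$.

The transfer operator is set up in \S\ref{sec2}, and upper bounds are proved in \S\ref{sec3}. In
\S\ref{sec4} we state the central estimate and deduce the theorems from it. The singular values of the
finite matrix are computed in \S\ref{sec5}, and the central estimate is proved in \S\ref{sec6}.

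\section{The transfer operator and the zeta function}\label{sec2}

\noindent
From now on $b$ is larger than an absolute constant. Implied constants are absolute unless a subscript
indicates otherwise. In particular they do not depend on $\Gamma$. Put
$$g_0(x):=SR^{-1}(x)=\frac{qx}{1+qx},\qquad g_1(x):=SR(x)=1+qx.$$
Let $\W_k=\{0,1\}^k$. For $w\in\W_k$ we write $g_w=g_{w_1}\circ\cdots\circ g_{w_k}$, and the empty
word gives the identity.

\begin{lem}\label{group}
The group $G_b$ is discrete and is the free product $\langle S\rangle*\langle R\rangle\simeq\Z_2*\Z_3$.
Each element of infinite order is conjugate to some $g_w$, where $w$ is a non-empty word, unique up to
cyclic rotation. For $w\in\W_k$, $k\geq1$, the element $g_w$ is hyperbolic, and its translation length
satisfies $\ell(w)\geq kb$. Moreover
\begin{equation}\label{delta}
\frac{\log2}{b+4q}\leq\delta\leq\frac{\log2}{b}.
\end{equation}
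\end{lem}

\begin{proof}
Let $\Delta$ be the open ideal triangle with vertices $-1/q,0,\infty$, and let
$H^\pm=\{z\in\HH:\pm\Re(z)>0\}$. The map $R$ permutes the vertices of $\Delta$ cyclically. Hence
$R^3=1$, $R\Delta=\Delta\subset H^-$ and $R^{\pm1}H^+\subset H^-$. The involution $S$ exchanges $H^+$
and $H^-$. So every word $SR^{\pm1}S\cdots R^{\pm1}S$ sends $\Delta$ into $H^+$, and every reduced word
which is not a power of $R$ moves $\Delta$ off itself. This proves the first assertion. The second is
the normal form for conjugacy classes in a free product.

The maps $g_0,g_1$ send $[0,2]$ to disjoint subintervals of itself, and on this interval
$$q(1+2q)^{-2}\leq g_a'\leq q.$$
Thus $g_w$ has an attracting fixed point $x_w\in[0,2]$, with $e^{-\ell(w)}=g_w'(x_w)\leq q^k$. The limit
set of $G_b$ is $J\cup S(J)$, where $J$ is the attractor of $(g_0,g_1)$. The two bounds on $g_a'$ give
\eqref{delta} for the dimension of $J$.
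\end{proof}

\noindent
Fix a torsion free subgroup $\Gamma\subset G_b$ of finite index $m$. It is free and finitely generated,
and has no parabolic element. Hence $X=\Gamma\backslash\HH$ is convex co-compact of infinite area, and
$$\chi=m\big(\tfrac12+\tfrac13-1\big)=-\frac m6.$$
For $\Re(s)>\delta$, the Selberg zeta function is
$$Z(s)=\prod_{\gamma}\prod_{j\geq0}\big(1-e^{-(s+j)\ell(\gamma)}\big),$$
where $\gamma$ runs over the primitive conjugacy classes of $\Gamma$. We use the theorem of
Patterson--Perry \cite{PP} and Borthwick--Judge--Perry \cite{BJP} in the following form. The function
$Z$ is entire, and every resonance is a zero of order at least its multiplicity. Away from
$\{0,-1,-2,\dots\}$, the zeros are exactly the resonances, with the same multiplicities.

Let $\varrho$ be the permutation representation of $G_b$ on $\ell^2(G_b/\Gamma)=\C^m$, and put
$P_a=\varrho(g_a)^{-1}$. These two matrices are unitary. Let $D=\{|x|<4\}\subset\C$, and let $H^2(D)$ be
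the Hardy space with orthonormal basis $(x/4)^j$, $j\geq0$. For $n\geq1$ we set
$$\mathcal H_n:=\bigoplus_{w\in\W_n}H^2(D)\otimes\C^m,\qquad d:=m2^n=6|\chi|2^n.$$
The component $F_w$ of $F\in\mathcal H_n$ should be thought of as a function on the small disc $g_w(D)$,
pulled back to $D$. Write $g_a'(y)^s=q^s\psi_a(y)$, so that
$$\psi_0(y)=(1+qy)^{-2s},\qquad\psi_1(y)=1,$$
with the principal branch of the power. For $u\in\W_{n-1}$ and $c\in\{0,1\}$, define
\begin{equation}\label{defM}
(\M_sF)_{uc}(x):=\sum_{a=0}^1\psi_a(g_{uc}(x))\,P_a\,F_{au}(g_c(x)).
\end{equation}
Since each $g_c$ maps $\overline D$ into $\{|x|\leq2\}$, this is an entire family of trace class
operators on $\mathcal H_n$.

\begin{lem}\label{det}
For all $n\geq1$ and $s\in\C$ we have $Z(s)=\det(1-q^s\M_s)$.
\end{lem}

\begin{proof}
By induction on $k$,
$$q^{ks}(\M_s^kF)_w(x)=\sum_{v\in\W_k}g_v'(g_w(x))^s\,\varrho(g_v)^{-1}F_{w^*}(g_{v^*}(x)),$$
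where $w^*\in\W_n$ and $v^*\in\W_k$ are defined by $vw=w^*v^*$. Given $v$, there is exactly one $w$ with
$w^*=w$, namely the first $n$ letters of $vvv\cdots$. For this word $g_vg_w=g_wg_{v^*}$. Hence
$g_w(x_{v^*})=x_v$ and $\ell(v^*)=\ell(v)$.

If $g$ maps $\overline D$ into $D$ and fixes $x_0$, the operator $f\mapsto\psi\cdot f\circ g$ has trace
$\psi(x_0)/(1-g'(x_0))$; see \cite[Chapter 15]{Bor}. Therefore
\begin{equation}\label{trace}
q^{ks}\Tr(\M_s^k)=\sum_{v\in\W_k}\Tr\big(\varrho(g_v)^{-1}\big)\frac{e^{-s\ell(v)}}{1-e^{-\ell(v)}}.
\end{equation}
For $\Re(s)\geq2$, we sum over $k$ and use Lemma \ref{group} to get
$$\det(1-q^s\M_s)=\prod_{g}\prod_{j\geq0}\det\big(1-e^{-(s+j)\ell(g)}\varrho(g)^{-1}\big).$$
Here $g$ runs over the primitive hyperbolic conjugacy classes of $G_b$. A cycle of length $p$ of $g$ on
$G_b/\Gamma$ contributes the factor $1-e^{-(s+j)p\ell(g)}$. These cycles correspond bijectively to the
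primitive conjugacy classes of $\Gamma$ lying above $g$, and the class attached to such a cycle has
length $p\ell(g)$. So the product is $Z(s)$, and the identity extends to $\C$ by analytic continuation.
\end{proof}

\noindent
Formula \eqref{trace} and the bound $\ell(v)\geq kb$ also give a branch of $\log Z$ with
\begin{equation}\label{right}
\log Z(s)=O(mq^2)\qquad\text{for }\Re(s)\geq2.
\end{equation}
Further to the left we have the following bound. It is the estimate of \cite{GLZ}, with its dependence
on $b$ and $\Gamma$ made explicit.

\begin{propo}\label{growth}
Let $A\geq1$ and $nq\leq1$. If $|\Re(s)|\leq A$ and $|s|\leq Aq^{-n-1}$, then
$\log|Z(s)|\leq C_A\,db$.
\end{propo}

\section{Pointwise bounds}\label{sec3}

\noindent
On $\overline D$ we have $|g_a(x)-a|\leq5q$ and $g_a'(x)=q\,e^{O(q)}$. Also $g_a(0)=a$. By the chain
rule,
\begin{equation}\label{dist}
g_w'(x)=q^ke^{O(kq)}\qquad(w\in\W_k,\ x\in\overline D).
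\end{equation}
In the rest of this section, $n$ and $s$ are as in Proposition \ref{growth}.

Let $w\in\W_n$, $x\in D$ and $y=g_w(x)$. Since $g_w(0)$ is real, \eqref{dist} shows that
$\Im(y)=O(q^n)$. So $\log(1+qy)$ has real part $O(q)$ and imaginary part $O(q^{n+1})$. It follows that
$\psi_a(g_w(x))=O_A(1)$. Differentiating and using \eqref{dist} again, we obtain
\begin{equation}\label{osc}
\psi_a(g_w(x))-\psi_a(g_w(0))=O_A(|s|q^{n+1}).
\end{equation}

Now expand $F_{au}$ in \eqref{defM} in its Taylor series at the point $c$. This gives
$\M_s=\sum_{j\geq0}\M_{s,j}$, where
$$(\M_{s,j}F)_{uc}(x)=\sum_{a=0}^1\psi_a(g_{uc}(x))\,(g_c(x)-c)^j\,P_a\frac{F_{au}^{(j)}(c)}{j!}.$$

\begin{lem}\label{taylor}
The operator $\M_{s,j}$ has rank at most $2d$ and norm $O_A((5q)^j)$.
\end{lem}

\begin{proof}
The image of $F$ depends only on the vectors $F_w^{(j)}(0)$ and $F_w^{(j)}(1)$, which bounds the rank.
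Cauchy's inequality on the disc $|x-c|\leq1$ gives
$$\frac{|F_w^{(j)}(c)|}{j!}\leq\sup_{|x|\leq2}|F_w(x)|\leq2\|F_w\|.$$
Each $F_w$ enters only two components of $\M_{s,j}F$, and the bound on the norm follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
By Lemma \ref{taylor}, the singular value of $\M_s$ of index $2dj+1$ is $O_A((5q)^j)$. Weyl's inequality
\cite{Si} then gives
$$\log|Z(s)|\leq2d\sum_{j\geq0}\log\big(1+C_Aq^{-A}(5q)^j\big).$$
Since $5q\leq q^{1/2}$, the terms with $j\leq2A$ contribute $O_A(b)$ to the sum, and the others
contribute $O_A(1)$.
\end{proof}

\noindent
When $t$ is not the ordinate of a zero, we define $\arg Z(\sigma+it)$ by continuing the branch
\eqref{right} horizontally.

\begin{lem}\label{jensen}
Let $nq\leq1$ and $0\leq t\leq q^{-n-1}$. The number of zeros of $Z$ with $\Re(s)\geq-A$ and
$|\Im(s)-t|\leq1$ is $O_A(db)$. If $t$ is not the ordinate of a zero, then $\arg Z(\sigma+it)=O(db)$ for
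$-1\leq\sigma\leq2$.
\end{lem}

\begin{proof}
Put $f(z)=Z(z+it)/Z(2+it)$. Then $f(2)=1$. By Proposition \ref{growth} and \eqref{right}, we have
$\log|f|\leq C_Adb$ on the disc $|z-2|\leq2(A+3)$. Jensen's formula gives the first assertion. Applied to
$f(z)+\overline{f(\bar z)}$, it shows that $\Re f$ vanishes $O(db)$ times on $[-1,2]$. Between two such
points $\arg f$ changes by at most $\pi$. Together with \eqref{right}, this gives the second assertion.
\end{proof}

\section{Counting with Littlewood's lemma}\label{sec4}

\noindent
To an integer $n\geq1$ and a point $s=\sigma+it$ we attach the numbers
$$\varphi=2tq^n,\qquad r=e^{b\sigma},\qquad\alpha=\frac{q(1+\varphi)}{r},\qquad
\beta=q+nq\varphi+\frac{q\varphi}{r}.$$
Note that $r=|q^s|^{-1}$. We abbreviate $\kappa_\pm(\varphi)$ to $\kappa_\pm$. Since
$\kappa_+\kappa_-=2|\sin(\varphi/2)|$ and $\kappa_+\leq2$, we have
\begin{equation}\label{kappa}
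\kappa_-\geq|\sin(\varphi/2)|\geq\frac1\pi\operatorname{dist}(\varphi,2\pi\Z).
\end{equation}
Here is the central estimate. It will be proved in \S\ref{sec6}.

\begin{propo}\label{central}
There is an absolute constant $c_0\in(0,1)$ with the following property. Assume that
$$nq\leq1,\qquad|\sigma|\leq1\leq t,\qquad q\varphi\leq1,\qquad\alpha\leq c_0.$$
\begin{enumerate}
\item[(i)] If $Z(s)=0$, then $\kappa_--O(\beta)\leq r\leq\kappa_++O(\beta)$.
\item[(ii)] If $r+\beta\leq c_0\kappa_-$, then $Z(s)\neq0$ and
$$\frac1d\log|Z(s)|=-b\sigma+\frac12\log\Big|2\sin\frac\varphi2\Big|
+O\Big(\alpha+\frac{r+\beta}{\kappa_-}\Big).$$
\end{enumerate}
\end{propo}

\noindent
We first turn (ii) into a count of resonances.

\begin{propo}\label{window}
Let $nq\leq1$, let $-1\leq\sigma_1<\sigma_2\leq0$, and let $I\subset[1,\infty)$ be a bounded interval.
Suppose that for some $\omega\leq c_0$ we have
$$\alpha+\frac{r+\beta}{\kappa_-}\leq\omega\qquad\text{on }[\sigma_1,\sigma_2]+iI.$$
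Let $\Res$ be the multiset of resonances with $\Re(s)\geq\sigma_1$ and $\Im(s)\in I$, and put
$\mathcal E=d(\omega|I|+b)/(\sigma_2-\sigma_1)$. Then
$$\#\Res=\frac{db}{2\pi}|I|+O(\mathcal E),\qquad
\sum_{s\in\Res}\Re(s)=\frac d{4\pi}\int_I\log\Big|2\sin\frac\varphi2\Big|\,dt+O(\mathcal E).$$
\end{propo}

\begin{proof}
On the rectangle we have $r\leq1$, hence $q\varphi\leq\alpha\leq1$ and $q\leq\omega$. So Proposition
\ref{central}(ii) applies there, and Lemma \ref{jensen} applies to all $t\in I$. In particular $Z$ has no
zero in the rectangle. By Lemma \ref{jensen}, shrinking $I$ slightly changes both sums by $O(db)$. We may
therefore assume that its endpoints $t_1<t_2$ are not ordinates of zeros.

For $\sigma\in\{\sigma_1,\sigma_2\}$, Littlewood's lemma \cite[\S9.9]{Ti} states that
\begin{multline*}
2\pi\sum_{s\in\Res}(\Re(s)-\sigma)=\int_I\log|Z(\sigma+it)|\,dt-\int_I\log|Z(2+it)|\,dt\\
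+\int_\sigma^2\big(\arg Z(x+it_2)-\arg Z(x+it_1)\big)\,dx.
\end{multline*}
The second integral is $O(mq^2|I|)$ by \eqref{right}, and the third is $O(db)$ by Lemma \ref{jensen}.
Inserting Proposition \ref{central}(ii) in the first, we get
$$2\pi\sum_{s\in\Res}(\Re(s)-\sigma)=-db\sigma|I|+\frac d2\int_I\log\Big|2\sin\frac\varphi2\Big|\,dt
+O\big(d(\omega|I|+b)\big).$$
Subtracting the two instances of this formula gives $\#\Res$. Substituting the result into either one
gives the sum of the real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The hypotheses and \eqref{kappa} give $n\leq q^{-1/2}$, $\varphi\leq q^{-1/4}$ and $\kappa_-\geq q^{1/8}$.
They also force $\varphi\geq 2q^{1/8}$, hence $t\geq1$. For $-\frac12\leq\sigma\leq1$ we have
$r\geq q^{1/2}$, so both $\alpha$ and $\beta$ are $O(q^{1/4})$. Proposition \ref{central}(i) now gives
\eqref{band}. If moreover $\sigma\leq-\frac14$, then $r\leq q^{1/4}$. Thus Proposition \ref{window}
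applies with $\sigma_1=-\frac12$, $\sigma_2=-\frac14$ and $\omega=O(q^{1/8})$. This gives \eqref{count}
and \eqref{mean}.
\end{proof}

\noindent
By \eqref{delta},
\begin{equation}\label{power}
T^\delta\leq2^{b^{-1}\log T}\leq CT^\delta\qquad\text{whenever }0\leq\log T\leq be^b.
\end{equation}

\begin{proof}[Proof of Corollary \ref{line}]
Apply Theorem \ref{local} with $I=[(1-\eta)T,(1+\eta)T]$. On this interval $|\varphi-\pi|\leq\pi\eta$, so
$\log\kappa_\pm=\frac12\log2+O(\eta)$. By \eqref{band} and \eqref{delta}, every $s\in\Res(I)$ has
$\Re(s)=\delta/2+O(\eta\delta)$. Since $|I|\geq e^{7b/8}$, the main term of \eqref{count} dominates the
error. Finally, $2^n$ is comparable to $T^\delta$ by \eqref{power}, and $b$ is comparable to $1/\delta$.
\end{proof}

\noindent
For Theorem \ref{main} we have to add up many windows.

\begin{lem}\label{generic}
Let $0<\eta\leq\theta$ and $-1+\eta\leq\sigma_1\leq-\theta$. Let $b\geq b_0(\eta)$ and
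$e^b\leq T\leq\exp(e^{\theta b})$. Assume that $\nu=b^{-1}\log T-\sigma_1$ is at distance at least $\eta$
from $\Z$, and take $n=\lfloor\nu\rfloor$. Then
$$N(\sigma_1,T)=\frac{db}{2\pi}T+O_\eta(dT).$$
\end{lem}

\begin{proof}
Write $p=|\sigma_1|$, so that $\eta\leq\theta\leq p\leq1-\eta$. We have $1\leq n\leq q^{-p}$ and
$Tq^n=q^{p-\{\nu\}}$. In particular $nq\leq1$ and $T\leq q^{-n-1}$, so Lemma \ref{jensen} applies at all
heights up to $T$. It shows that the resonances with $\Im(s)\leq T/b$ contribute $O(dT)$.

Let $\sigma_2=\sigma_1+\eta/4$. For $\sigma\in[\sigma_1,\sigma_2]$ and $t\in[T/b,T]$ we have
$$q^p\leq r\leq q^{p-\eta/4},\qquad 2b^{-1}q^{p-\eta}\leq\varphi\leq2q^{p-1+\eta}.$$
Both $nq$ and $q/r$ are at most $q^{1-p}$. Hence they are at most $q^\eta$, and their products with
$\varphi$ are at most $2q^\eta$. Also $q\leq r\leq bq^{3\eta/4}\min(1,\varphi)$. For large $b$ it follows
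that
\begin{equation}\label{small}
\alpha\leq3q^\eta,\qquad r+\beta\leq q^{\eta/2}\min(1,\varphi).
\end{equation}

Call $t$ \emph{bad} if $|\varphi-2\pi j|<q^{\eta/4}$ for some integer $j\geq1$. The bad heights up to $T$
are covered by at most $Tq^n$ intervals, each of length $q^{\eta/4-n}\geq1$. Their total length is at most
$q^{\eta/4}T$. By Lemma \ref{jensen} they carry $O(db\,q^{\eta/4}T)$ resonances with
$\Re(s)\geq\sigma_1$.

The other heights in $[T/b,T]$ form at most $1+Tq^n$ intervals, of total length
$T(1-O(b^{-1}+q^{\eta/4}))$. On them \eqref{kappa} gives
$\kappa_-\geq\pi^{-1}q^{\eta/4}\min(1,\varphi)$. By \eqref{small}, Proposition \ref{window} applies to each
of these intervals with $\omega=O(q^{\eta/4})$. Its error terms add up to
$$O_\eta\big(dq^{\eta/4}T+db(1+Tq^n)\big)=O_\eta(dT).$$
Summing the main terms finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
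We begin with \eqref{stair}. This statement gets stronger as $\eta$ decreases, so we may assume that
$\eta\leq\theta/2$ and $-1+2\eta\leq\sigma\leq-\theta-\eta$. Note that $db/(2\pi)=3|\chi|b\,2^n/\pi$.

If $\nu$ is at distance at least $\eta/2$ from $\Z$, we apply Lemma \ref{generic} with $\sigma_1=\sigma$
and with $\eta/2$ in place of $\eta$. Otherwise both $\nu-\eta$ and $\nu+\eta$ are at distance at least
$\eta/2$ from $\Z$. We then apply the lemma with $\sigma_1=\sigma\pm\eta$ and use
$$N(\sigma+\eta,T)\leq N(\sigma,T)\leq N(\sigma-\eta,T).$$
In both cases the relative error is $O_\eta(1/b)$, and \eqref{stair} follows.

For the lower bound in \eqref{weyl} we may assume, by monotonicity in $\sigma$, that $-1<\sigma<-\theta$.
If $\eta\leq|\sigma|$, then $2^{\lfloor\nu-\eta\rfloor}\geq\frac12T^\delta$ by \eqref{power}. Since
$b\delta\to\log2$ and $\frac{3\log2}{2\pi}>\frac14$, the bound follows from \eqref{stair} with $\eta$
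small.

For the upper bound, take $n=\lfloor b^{-1}\log T\rfloor$. Lemma \ref{jensen} gives
$N(\sigma,T)=O_\sigma(dbT)$, and we conclude by \eqref{delta} and \eqref{power}.
\end{proof}

\section{A lower bound for singular values}\label{sec5}

\noindent
Let $\mathcal V\subset\mathcal H_n$ be the subspace of those $F$ whose components are all constant. It has
dimension $d$, and the orthogonal projection $\Pi$ onto it is evaluation at $x=0$. Let $M$ be the operator
$\Pi\M_s\Pi$, regarded as acting on $\mathcal V$. Since $g_c(0)=c$, formula \eqref{defM} gives
\begin{equation}\label{matrix}
(Mv)_{uc}=\psi_0(g_u(c))\,P_0v_{0u}+P_1v_{1u}.
\end{equation}
The arguments of the numbers $\psi_0(g_u(c))$ can be as large as $tq$, and we know nothing about them
modulo $2\pi$. The singular values of $M$ can nevertheless be computed.

\begin{propo}\label{key}
Let $nq\leq1$, $|\sigma|\leq1$ and $t>0$. The $d/2$ largest singular values of $M$ are
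$\kappa_++O(q+nq\varphi)$, and the $d/2$ smallest are $\kappa_-+O(q+nq\varphi)$.
\end{propo}

\begin{proof}
By \eqref{matrix}, the components of $Mv$ with indices $u0$ and $u1$ depend only on the components of $v$
with indices $0u$ and $1u$. The map
$$v\mapsto\big(P_0v_{0u},P_1v_{1u}\big)_{u\in\W_{n-1}}$$
is unitary. Hence the singular values of $M$ are those of the $2^{n-1}$ matrices
$$A_u=\begin{pmatrix}\psi_0(g_u(0))&1\\ \psi_0(g_u(1))&1\end{pmatrix},$$
each repeated $m$ times.

The points $g_u(0)$ and $g_u(1)$ lie in $[0,2]$, so both entries of the first column have modulus
$1+O(q)$. Their ratio has argument $-\varphi_u$, where by \eqref{dist}
\begin{equation}\label{phase}
\varphi_u=2t\int_0^1\frac{q\,g_u'(x)}{1+q\,g_u(x)}\,dx=\varphi\,e^{O(nq)}=\varphi+O(nq\varphi).
\end{equation}
Multiplying a column by a complex number of modulus one does not change singular values. We may thus
replace $A_u$ by a matrix of the form
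$$A+O(q+nq\varphi),\qquad A=\begin{pmatrix}1&1\\e^{-i\varphi}&1\end{pmatrix}.$$
The eigenvalues of $A^*A$ are $2\pm|1+e^{i\varphi}|=\kappa_\pm^2$. A perturbation moves each singular
value by at most its norm, and the proposition follows.
\end{proof}

\section{Determinant estimates}\label{sec6}

\noindent
We now prove Proposition \ref{central}. Its hypotheses give $|s|q^{n+1}\leq2tq^{n+1}=q\varphi\leq1$, so
the bounds of \S\ref{sec3} hold with $A=1$. In the decomposition
$\mathcal H_n=\mathcal V\oplus\mathcal V^\perp$ we write
$$\M_s=\begin{pmatrix}M&B\\K&E\end{pmatrix}.$$
We denote the trace norm by $\|\cdot\|_1$.

\begin{lem}\label{blocks}
We have $\|B\|=O(1)$ and $\|K\|=O(q\varphi)$. Moreover
$$\|E\|=O\big(q(1+\varphi)\big),\qquad\|E\|_1=O\big(dq(1+\varphi)\big).$$
\end{lem}

\begin{proof}
The bound on $B$ holds because $\|\M_s\|=O(1)$ by Lemma \ref{taylor}. For the other blocks we write
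$(1-\Pi)\M_s=Q_0+Q_1$, where
$$Q_0=(1-\Pi)\M_{s,0},\qquad Q_1=(1-\Pi)\sum_{j\geq1}\M_{s,j}.$$
Explicitly,
$$(Q_0F)_{uc}(x)=\big(\psi_0(g_{uc}(x))-\psi_0(g_{uc}(0))\big)P_0F_{0u}(c).$$
So $Q_0$ has rank at most $2d$, and its norm is $O(q\varphi)$ by \eqref{osc}. By Lemma \ref{taylor}, $Q_1$
has norm $O(q)$ and trace norm $O(dq)$. It also vanishes on $\mathcal V$, since it involves only
derivatives of $F$. Thus $K$ is the restriction of $Q_0$ to $\mathcal V$, and $E$ is the restriction of
$Q_0+Q_1$ to $\mathcal V^\perp$. The bounds follow.
\end{proof}

\noindent
Put $z=q^s$, so that $|z|=1/r$. By Lemma \ref{blocks}, $\|zE\|=O(\alpha)$, which is at most $\frac12$ if
$c_0$ is small. Then $1-zE$ is invertible, and
\begin{equation}\label{tail}
\big|\log|\det(1-zE)|\big|\leq2\|zE\|_1=O(d\alpha).
\end{equation}
By Lemma \ref{det} and the Schur complement formula,
\begin{equation}\label{schur}
Z(s)=\det(1-zE)\,\det(1-z\widetilde M),\qquad\widetilde M:=M+zB(1-zE)^{-1}K.
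\end{equation}
The operator $\widetilde M$ acts on the $d$-dimensional space $\mathcal V$, and
$\|\widetilde M-M\|=O(q\varphi/r)$. By Proposition \ref{key}, half of its singular values are therefore
$\kappa_++O(\beta)$, and the other half are $\kappa_-+O(\beta)$.

If $Z(s)=0$, then $1/z$ is an eigenvalue of $\widetilde M$ by \eqref{schur}. Its modulus $r$ lies between
the smallest and the largest singular value of $\widetilde M$. This proves (i).

Now assume that $r+\beta\leq c_0\kappa_-$. If $c_0$ is small, all singular values of $\widetilde M$ are at
least $\kappa_-/2$. Hence $\|(z\widetilde M)^{-1}\|\leq2r/\kappa_-\leq\frac12$. In the factorization
$$\det(1-z\widetilde M)=(-z)^d\,\det(\widetilde M)\,\det\big(1-(z\widetilde M)^{-1}\big),$$
none of the three factors vanishes. The logarithms of their moduli are, respectively,
$$-db\sigma,\qquad\frac d2\log(\kappa_+\kappa_-)+O\Big(\frac{d\beta}{\kappa_-}\Big),\qquad
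O\Big(\frac{dr}{\kappa_-}\Big).$$
Adding these to \eqref{tail} and recalling that $\kappa_+\kappa_-=2|\sin(\varphi/2)|$, we obtain (ii). This
completes the proof of Proposition \ref{central}. \qed

\medskip\noindent
We end with a remark on the range of heights. The restriction on $n$ comes from the factor $e^{O(nq)}$ in
\eqref{phase}, and this factor is really present: the values of $\varphi_u$ for $u=111\cdots$ and for
$u=0101\cdots$ have a ratio of about $e^{nq}$. Once $n$ is much larger than $be^b$, the numbers
$\log\varphi_u$ spread over an interval longer than $b$. No single word length then separates the large
singular values from the small ones. Passing to $T\to\infty$ on a fixed surface would require a lower
bound for the determinant without such a separation, and we do not have one.

\end{document}
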